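\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\rtt}{\mathrm{rtt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sE}{\mathsf E}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sh}{\mathsf h}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar\partial}

\begin{document}

\title[A direct proof of the shifted RTT realization]
{The RTT realization of antidominantly shifted Yangians and quantum affine algebras:
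a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Frassek, Pestun and Tsymbaliuk that the Drinfeld
and RTT versions of an antidominantly shifted Yangian of $\gl_n$ are isomorphic. The matrix
$T(z)$ is built inside the Drinfeld algebra from its corner entry, by commutators with the
lowest modes. The same commutators spread the RTT relation from the corner to the whole matrix.
We use only the defining relations, so no faithful representations, PBW bases or unshifted
isomorphism are needed. The argument also proves the trigonometric version of the theorem,
and it gives the polynomiality of the Lax matrices $T_D(z)$ without computation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}
\

The Yangian of $\gl_n$ can be presented by Drinfeld currents $D_i(z),E_i(z),F_i(z)$, or by
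a matrix $T(z)$ subject to the RTT relation. The Gauss decomposition of $T(z)$ identifies
the two presentations. This was stated in~\cite{d} and proved in~\cite{bk}; the quantum affine
version goes back to~\cite{df}. For a dominant coweight $\mu=(d_1\geq\dots\geq d_n)$, one shifts
both presentations by letting the $i$-th diagonal current begin with $z^{d_i}$.
The main theorem of Frassek, Pestun and Tsymbaliuk~\cite[\S2.3]{fpt} says that the Gauss
decomposition still gives an isomorphism
\begin{equation*}
  \Upsilon_{-\mu}\colon Y_{-\mu}(\gl_n)\xrightarrow{\ \sim\ } Y^\rtt_{-\mu}(\gl_n).
\end{equation*}

The hard part is injectivity. In~\cite{fpt}, the difference operator homomorphisms
of~\cite[Appendix~B]{bfn} are assembled into explicit matrices $T_D(z)$. These are limits of
unshifted matrices, so they satisfy the RTT relation by~\cite{bk}. The proof ends with a theorem
of Weekes, according to which those homomorphisms are jointly faithful (it is described as
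unpublished in~\cite{lt}). The other classical types are treated in the same way in~\cite{frt}.
The trigonometric isomorphism was obtained in~\cite{fpt} only under a conjectural analogue of
Weekes's theorem. Leung and Tsymbaliuk~\cite{lt} recently proved it, in super type $A$, using
RTT coproducts, integral forms, their specialization at $q=1$, and PBWD bases. Hu, Li and
Luo~\cite{hll} independently treated a range of superalgebras, using threefold RTT products with
unshifted outer factors.

In this paper we construct the inverse of $\Upsilon_{-\mu}$ instead. The RTT relation implies
the equations
\begin{equation*}
  [E_k^{(1)},T(z)]=T(z)\sff_k-\kappa_k\sff_kT(z),\qquad
  [T(z),F_k^{(1)}]=\se_kT(z)-\kappa_kT(z)\se_k,
\end{equation*}
where $\se_k,\sff_k$ are the Chevalley matrices and $\kappa_k=\delta_{d_k,d_{k+1}}$.
We call their solutions \emph{covariant}. Over the Drinfeld algebra, a highest weight argument
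produces a covariant matrix with corner entry $D_1(z)$. For a covariant matrix, the RTT relation
reduces to the commutation rules between the corner entry and the other entries. Those rules are
just the Drinfeld relations for $D_1(z)$. The argument is the same for every dominant $\mu$,
so it also reproves the unshifted theorem.

The theorems below are known, and our contribution is this proof. Several of its ingredients are
classical. The passage to Schur complements through $T(z)^{-1}$, and the formulas for Gauss
coordinates as iterated commutators, come from~\cite{df,bk}. Raising modes by logarithms of Cartan
currents is Levendorskii's device~\cite{l}. Controlling a solution of a Yang--Baxter type equation
by linear intertwining equations is the method of~\cite{ji}. For $n=2$, the inverse map was obtained
by direct computation in~\cite[\S11]{fit}.

\subsection{Outline of the paper}
\

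$\bullet$ In Sections~\ref{ssec Y} and~\ref{ssec Yrtt}, we define the two shifted Yangians and prove
that $\Upsilon_{-\mu}$ exists and is surjective. In Section~\ref{ssec Lax}, we construct its inverse.
This proves the main result, Theorem~\ref{main}, and gives the polynomiality of $T_D(z)$.

$\bullet$ In Section~\ref{sec trig}, we follow the same steps for shifted quantum affine algebras
and prove Theorem~\ref{main q}. Section~\ref{sec rat} does not depend on this section.

\section{Rational Lax matrices}\label{sec rat}

Let $\epsilon_1,\dots,\epsilon_n$ be the standard orthonormal basis of $\BZ^n$, and let
$\alpha_k=\epsilon_k-\epsilon_{k+1}$. We write $\sE_{ij}$ for the matrix units and put
$\se_k=\sE_{k,k+1}$, $\sff_k=\sE_{k+1,k}$, $\sh_k=[\se_k,\sff_k]$. Elements of an algebra $A$ are
identified with scalar matrices over $A$. Identities in two variables are read in
$A((z^{-1}))((w^{-1}))$, where $z-w$ and $z-w+1$ are invertible. We often omit the argument $z$.

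\subsection{Shifted Drinfeld Yangians of $\gl_n$}\label{ssec Y}
\

Fix $\mu=\sum_i d_i\epsilon_i$ with $d_1\geq\dots\geq d_n$, and put $\kappa_k=\delta_{d_k,d_{k+1}}$.
The $\BC$-algebra $Y=Y_{-\mu}(\gl_n)$ of~\cite[\S2.1]{fpt} is generated by the coefficients of
\begin{equation*}
  D_i(z)=z^{d_i}\big(1+O(z^{-1})\big),\qquad
  E_k(z)=\sum_{r\geq1}E_k^{(r)}z^{-r},\qquad F_k(z)=\sum_{r\geq1}F_k^{(r)}z^{-r},
\end{equation*}
for $1\leq i\leq n$ and $1\leq k<n$. Since $\mu$ is dominant, we can write
\begin{equation*}
  H_k(z):=D_k(z)^{-1}D_{k+1}(z)=\kappa_k+\sum_{r\geq 1}H_k^{(r)}z^{-r}.
\end{equation*}
The defining relations are
\begin{gather}
  [D_i(z),D_j(w)]=0, \label{Y0}\\
  [E_i^{(r)},F_j^{(s)}]=\delta_{ij}H_i^{(r+s-1)}, \label{Y1}\\
  (z-w)[D_i(z),E_j(w)]=(\epsilon_i,\alpha_j)\,D_i(z)\big(E_j(z)-E_j(w)\big), \label{Y2}\\
  (z-w)[E_i(z),E_i(w)]=-\big(E_i(z)-E_i(w)\big)^2, \label{Y3}\\
  [E_i^{(r+1)},E_{i+1}^{(s)}]-[E_i^{(r)},E_{i+1}^{(s+1)}]=-E_i^{(r)}E_{i+1}^{(s)}, \label{Y4}\\
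  [E_i^{(r)},E_j^{(s)}]=0\quad\text{if }|i-j|>1, \label{Y5}\\
  [E_i^{(r)},[E_i^{(s)},E_j^{(t)}]]+[E_i^{(s)},[E_i^{(r)},E_j^{(t)}]]=0\quad\text{if }|i-j|=1, \label{Y6}
\end{gather}
together with their \emph{mirror images}, obtained by exchanging $E$ with $F$ and reversing all products.
The algebra is graded by $\deg E_k=\alpha_k=-\deg F_k$ and $\deg D_i=0$.

For $p\in\BC[x]$, define $E_j[p]$ by linearity from $E_j[x^r]=E_j^{(r+1)}$, and likewise $F_j[p]$.
Dividing~\eqref{Y2} by $z-w$ and comparing coefficients in $w$ gives the equivalent form
\begin{equation}\label{Y2'}
  D_i(z)^{-1}E_j[p]\,D_i(z)=E_j\Big[p\cdot\Big(1+\frac{(\epsilon_i,\alpha_j)}{z-x}\Big)\Big].
\end{equation}

\subsection{Antidominantly shifted RTT Yangians of $\gl_n$}\label{ssec Yrtt}
\

Consider a product $T(z)=(t_{ij}(z))=F(z)G(z)E(z)$. Here $F=(f_{ij})$ is lower unitriangular,
$E=(e_{ij})$ is upper unitriangular, both are $1+O(z^{-1})$, and $G$ is diagonal with entries
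$g_i=z^{d_i}(1+O(z^{-1}))$. Let $P=\sum_{i,j}\sE_{ij}\otimes\sE_{ji}$ and $R=z-w+P$, and put
\begin{equation}\label{Z}
  Z=\sum_{i,j}\sE_{ij}\otimes Z_{ij}:=R\,T_1(z)T_2(w)-T_2(w)T_1(z)\,R,
\end{equation}
where $T_1=T\otimes1$ and $T_2=1\otimes T$. The algebra $Y^\rtt=Y^\rtt_{-\mu}(\gl_n)$ is generated by
the coefficients of $F,G,E$, subject to the \emph{RTT relation} $Z=0$. This is the algebra
of~\cite[\S2.3]{fpt}, because the coefficients of $T$ and those of its Gauss factors are polynomials in
one another. Transposition of $T$ defines an anti-automorphism of $Y^\rtt$, so the mirror image of an
identity in $Y^\rtt$ is again an identity. We abbreviate $e_k=e_{k,k+1}$ and $f_k=f_{k+1,k}$.

The first lemma will be used in both directions. Any matrix over $A((z^{-1}))$ with invertible
corner entry $g=t_{11}$ has a unique block form
\begin{equation}\label{block}
  T=\begin{pmatrix} g & g\,\be\\ \bff\,g & \bff\,g\,\be+T'\end{pmatrix},
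\end{equation}
where $\be$ is a row, $\bff$ is a column, and $T'$ is the \emph{Schur complement}.

\begin{Lem}\label{corner}
For the matrix~\eqref{block}, we have $Z_{11}=0$ if and only if
\begin{gather*}
  [g(z),g(w)]=0,\qquad [g(z),T'(w)]=0,\\
  (z-w)[g(z),\be(w)]=g(z)\big(\be(z)-\be(w)\big),\qquad
  (z-w)[\bff(w),g(z)]=\big(\bff(z)-\bff(w)\big)g(z).
\end{gather*}
\end{Lem}

\begin{proof}
The $(k,l)$ entry of $Z_{11}$ is
\begin{equation*}
  (z-w)[t_{11}(z),t_{kl}(w)]+t_{k1}(z)t_{1l}(w)-t_{k1}(w)t_{1l}(z).
\end{equation*}
For $k=l=1$ it equals $(z-w+1)[g(z),g(w)]$. If this vanishes, the entries with $k=1<l$ and $l=1<k$
give the relations for $\be$ and $\bff$, after cancelling $g(w)$. These relations imply
\begin{equation*}
  (z-w)[g(z),\bff(w)g(w)\be(w)]=\bff(w)g(w)g(z)\be(z)-\bff(z)g(z)g(w)\be(w).
\end{equation*}
Hence the entries with $k,l>1$ form the matrix $(z-w)[g(z),T'(w)]$.
\end{proof}

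Let $\pa_k=[E_k^{(1)},\,\cdot\,]$ and $\bpa_k=[\,\cdot\,,F_k^{(1)}]$ on $Y$. On $Y^\rtt$ we use the
same notation with $e_k^{(1)},f_k^{(1)}$. A matrix $T(z)$ over either algebra is \emph{covariant} if
\begin{equation}\label{cov}
  \pa_kT=T\sff_k-\kappa_k\sff_kT,\qquad \bpa_kT=\se_kT-\kappa_kT\se_k\qquad(1\leq k<n).
\end{equation}

\begin{Lem}\label{rtt cov}
The generating matrix of $Y^\rtt$ is covariant.
\end{Lem}

\begin{proof}
Put $\bar R=R/(z-w)=1-Pw^{-1}+O(w^{-2})$. Substituting the Gauss decomposition of $T_2(w)$ into the
RTT relation gives
\begin{equation}\label{half Gauss}
  G_2(w)^{-1}\Big(F_2(w)^{-1}\bar R\,T_1(z)F_2(w)\Big)G_2(w)=E_2(w)\,T_1(z)\bar R\,E_2(w)^{-1},
\end{equation}
where the subscripts indicate tensor factors. Take the $(k,k+1)$ entry in the second factor:
\begin{equation*}
  g_k(w)^{-1}\big(-\sff_kT(z)w^{-1}+O(w^{-2})\big)g_{k+1}(w)
  =\big(\pa_kT(z)-T(z)\sff_k\big)w^{-1}+O(w^{-2}).
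\end{equation*}
As $d_k\geq d_{k+1}$, the coefficient of $w^{-1}$ on the left is $-\kappa_k\sff_kT(z)$.
This proves the first equation in~\eqref{cov}. The second is its mirror image.
\end{proof}

\begin{Thm}\label{epi}
The assignment $D_i\mapsto g_i$, $E_k\mapsto e_k$, $F_k\mapsto f_k$ defines a surjective algebra
homomorphism $\Upsilon_{-\mu}\colon Y\to Y^\rtt$.
\end{Thm}

\begin{proof}
We check~(\ref{Y0}--\ref{Y6}) in $Y^\rtt$, where we again write $H_k=g_k^{-1}g_{k+1}$.

\smallskip\noindent
\emph{Step 1: Schur complements.}
The RTT relation is equivalent to $T_1^{-1}T_2^{-1}R=RT_2^{-1}T_1^{-1}$. This relation passes to
principal submatrices of $T^{-1}$, since $R$ commutes with $\pi\otimes\pi$ for every coordinate
projection $\pi$. One such submatrix is $(T')^{-1}$, so $T'$ satisfies the RTT relation.
The Gauss factors of $T'$ are those of $T$ with the first row and column removed.
Applying Lemma~\ref{corner} to $T,T',T'',\dots$, we get~\eqref{Y0}, and we get~\eqref{Y2} for $i\leq j$.

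\smallskip\noindent
\emph{Step 2: lowest modes.}
By Lemma~\ref{rtt cov}, $(e_k^{(1)}+\kappa_k\sff_k)T=T(e_k^{(1)}+\sff_k)$. Equivalently,
\begin{equation*}
  F^{-1}(e_k^{(1)}+\kappa_k\sff_k)F=GMG^{-1},\qquad\text{where } M:=E(e_k^{(1)}+\sff_k)E^{-1}.
\end{equation*}
The left side is lower triangular with diagonal entries $e_k^{(1)}$, so $M$ is lower triangular.
Reading its entries on and below the diagonal from the definition, we find
$M=e_k^{(1)}+\sff_k+e_k(z)\sh_k$. Hence both sides equal $e_k^{(1)}+H_k(z)\sff_k$.
The resulting equations for $G$, $F$ and $E$ give
\begin{gather}
  \pa_kg_i=(\epsilon_i,\alpha_k)g_ie_k,\qquad \pa_kf_l=\delta_{kl}(H_k-\kappa_k),\label{low gf}\\
  \pa_ke_{ij}=\delta_{jk}e_{i,k+1}-\delta_{i,k+1}e_{kj}-(\epsilon_i,\alpha_k)e_ke_{ij}\qquad(i<j).\label{low e}
\end{gather}
In particular,
\begin{gather*}
  \pa_ke_k=-e_k^2,\qquad \pa_{k+1}e_k+\pa_ke_{k+1}=e_ke_{k+1},\qquad \pa_ke_l=0\quad(|k-l|>1),\\
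  e_{k,k+2}^{(1)}=[e_{k+1}^{(1)},e_k^{(1)}],\qquad \pa_ke^{(1)}_{k,k+2}=\pa_{k+1}e^{(1)}_{k,k+2}=0.
\end{gather*}
So~(\ref{Y4}--\ref{Y6}) hold for $r=s=t=1$. By~\eqref{low gf}, relation~\eqref{Y1} holds for $r=1$
and all $s$, and~\eqref{Y2'} holds for $p=1$.

\smallskip\noindent
\emph{Step 3: raising operators.}
Write $g_k(z)=z^{d_k}\exp\ell_k(z)$ with $\ell_k(z)=O(z^{-1})$. Taking logarithms in the case $i=j=k$
of~\eqref{Y2'} and of its mirror image, we get
\begin{equation*}
  \big[e_k[p],\ell_k(z)\big]=e_k[p\lambda],\qquad \big[f_k[p],\ell_k(z)\big]=-f_k[p\lambda],\qquad
  \lambda=\log\Big(1+\frac1{z-x}\Big).
\end{equation*}
The coefficient of $z^{-m-1}$ in $\lambda$ is a monic polynomial in $x$ of degree $m$. So for each
$m\geq0$, a linear combination of coefficients of $\ell_k$ defines an inner derivation $\tau_{k,m}$
satisfying
\begin{equation}\label{tau}
  \tau_{k,m}g_i=0,\qquad \tau_{k,m}e_l^{(r)}=\delta_{kl}e_l^{(r+m)},\qquad
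  \tau_{k,m}f_l^{(r)}=-\delta_{kl}f_l^{(r+m)}
\end{equation}
for all $i$ and for $l=k$. Applying $\tau_{j,m}$ to the case $p=1$ of~\eqref{Y2'} gives the case $p=x^m$.
Thus~\eqref{Y2} holds for all $i,j$. It follows that $\tau_{k,m}$ kills $e_l,f_l$ for $l\neq k-1,k$, and that
it sends $e_{k-1}[p],f_{k-1}[p]$ to $e_{k-1}[pq],-f_{k-1}[pq]$ for some fixed $q\in\BC[x]$.
By induction on $k$, we subtract a combination of the $\tau_{k-1,m'}$ and obtain~\eqref{tau} for all $l$.

\smallskip\noindent
\emph{Step 4: all modes.}
Write $Q(r,s)$ for the difference of the two sides of a relation. For~\eqref{Y1}, we have
$Q(1+m,s)=\tau_{i,m}Q(1,s)+\delta_{ij}Q(1,s+m)=0$. In~\eqref{Y4} and~\eqref{Y5}, the
derivations~\eqref{tau} raise $r$ and $s$ independently, and in~\eqref{Y6} they raise $t$.
Relation~\eqref{Y3} consists of $\pa_ie_i=-e_i^2$ and
\begin{equation*}
  [e_i^{(r+1)},e_i^{(s)}]+[e_i^{(s+1)},e_i^{(r)}]=e_i^{(r)}e_i^{(s)}+e_i^{(s)}e_i^{(r)},
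\end{equation*}
whose case $r=s=1$ follows from $\pa_ie_i=-e_i^2$. For this relation and for~\eqref{Y6}, $Q$ is symmetric
in $r,s$, and $\tau_{i,m}Q(r,s)=Q(r+m,s)+Q(r,s+m)$. Therefore
\begin{equation*}
  2Q(1+a,1+b)=(\tau_{i,a}\tau_{i,b}-\tau_{i,a+b})Q(1,1)=0.
\end{equation*}

So $\Upsilon_{-\mu}$ is well defined. It is surjective, since~\eqref{low e} and its mirror image give
$e_{i,k+1}=\pa_ke_{ik}$ and $f_{k+1,i}=\bpa_kf_{ki}$ for $i<k$.
\end{proof}

We can now state the main theorem. Its proof is completed in Section~\ref{sssec proof}.

\begin{Thm}[\cite{fpt}]\label{main}
For every $n$ and every dominant $\mu$, the homomorphism
$\Upsilon_{-\mu}\colon Y_{-\mu}(\gl_n)\to Y^\rtt_{-\mu}(\gl_n)$ is an isomorphism.
\end{Thm}

\subsection{A rational Lax matrix over the Drinfeld Yangian}\label{ssec Lax}
\

We now work in $Y$. The lowest modes of~(\ref{Y1}--\ref{Y3}) give
\begin{equation}\label{low Y}
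  \pa_kD_i=(\epsilon_i,\alpha_k)D_iE_k,\qquad \pa_kE_k=-E_k^2,\qquad \bpa_kE_k=H_k-\kappa_k,
\end{equation}
and their mirror images. Moreover, for $a\in Y$ of degree $\gamma$,
\begin{equation}\label{bracket}
  [\pa_k,\bpa_l]\,a=-\delta_{kl}[H_k^{(1)},a]=-\delta_{kl}\kappa_k(\alpha_k,\gamma)\,a.
\end{equation}
Indeed, if $\kappa_k=0$, then $H_k^{(1)}$ is $0$ or $1$. If $\kappa_k=1$, the last equality is read off
on generators from the coefficient of $z^{-1}$ in~\eqref{Y2'} and in its mirror image.

\subsubsection{Construction of $T(z)$}
\

The next lemma is the usual presentation of the vector representation by its highest weight vector.

\begin{Lem}\label{string}
Let $c$ be a nonzero scalar, and let $x_1,\dots,x_{n-1}$ be linear operators with
\begin{equation}\label{Serre}
  x_kx_l=x_lx_k\quad(|k-l|>1),\qquad x_k^2x_l-c\,x_kx_lx_k+x_lx_k^2=0\quad(|k-l|=1).
\end{equation}
Suppose that $x_1^2u_1=0$ and $x_ku_1=0$ for $k>1$. Then the vectors $u_j=x_{j-1}\cdots x_1u_1$
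satisfy $x_ku_j=\delta_{jk}u_{k+1}$.
\end{Lem}

\begin{proof}
If $j<k$, then $x_k$ commutes with $x_1,\dots,x_{j-1}$, so $x_ku_j=0$. Next, $x_ku_{k+1}=x_k^2u_k$ vanishes.
For $k=1$ this is assumed. For $k>1$ it equals $x_k^2x_{k-1}u_{k-1}$, which is zero by~\eqref{Serre}
and $x_ku_{k-1}=0$. Then $c\,x_ku_{k+2}=(x_k^2x_{k+1}+x_{k+1}x_k^2)u_k=0$. The cases $j>k+2$ follow,
as $x_k$ commutes with $x_{k+2},\dots,x_{j-1}$.
\end{proof}

\begin{Prop}\label{construct}
There is a covariant matrix $T(z)$ over $Y((z^{-1}))$ with $t_{11}=D_1$.
\end{Prop}

\begin{proof}
On rows $\bu=(u_1,\dots,u_n)$ over $Y((z^{-1}))$, define
\begin{equation*}
  \xi_k\bu=\pa_k\bu-\bu\,\sff_k,\qquad \eta_k\bu=\bpa_k\bu+\kappa_k\bu\,\se_k.
\end{equation*}
In terms of the rows $\bt_1,\dots,\bt_n$ of $T$, covariance means
\begin{equation}\label{rows}
  \xi_k\bt_i=-\kappa_k\delta_{i,k+1}\bt_k,\qquad \eta_k\bt_i=\delta_{ik}\bt_{k+1}.
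\end{equation}
By~(\ref{Y5},~\ref{Y6}), the families $(\pa_k)$ and $(\bpa_k)$ satisfy~\eqref{Serre} with $c=2$.
For $c=2$ these are Lie relations, so they also hold for $(\eta_k)$, a sum of two commuting families
that satisfy them. Say that $\bu$ has \emph{weight} $\beta$ if $\deg u_j=\beta-\epsilon_j$ for all $j$.
Then $\eta_k$ lowers weights by $\alpha_k$. For $\bu$ of weight $\beta$, formula~\eqref{bracket} gives
\begin{equation}\label{xi eta}
  [\xi_k,\eta_l]\bu=[\pa_k,\bpa_l]\bu-\delta_{kl}\kappa_k\bu\,\sh_k=-\delta_{kl}\kappa_k(\alpha_k,\beta)\bu.
\end{equation}

By~\eqref{low Y}, we have $\pa_1^2D_1=\pa_1(D_1E_1)=0$ and $\pa_kD_1=0$ for $k>1$. Define the first row by
$t_{1j}=\pa_{j-1}\cdots\pa_1D_1$. It has weight $\epsilon_1$, and Lemma~\ref{string} says that
$\xi_k\bt_1=0$ for all $k$.

By~\eqref{xi eta}, the rows $\eta_1^2\bt_1$ and $\eta_l\bt_1$ $(l>1)$ are also killed by all $\xi_k$.
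Their first entries are $\bpa_1^2D_1=0$ and $\bpa_lD_1=0$. A row killed by all $\xi_k$ satisfies
$u_{k+1}=\pa_ku_k$, so these rows vanish. By Lemma~\ref{string}, the rows
$\bt_i=\eta_{i-1}\cdots\eta_1\bt_1$, of weight $\epsilon_i$, satisfy the second equation in~\eqref{rows}.

Finally, \eqref{xi eta} gives $\xi_k\bt_i=0$ for $i\leq k$, and
$\xi_k\bt_i=-\kappa_k\eta_{i-1}\cdots\eta_{k+1}\bt_k$ for $i>k$. As $\eta_{k+1}\bt_k=0$,
this is the first equation in~\eqref{rows}.
\end{proof}

\subsubsection{The Gauss decomposition and the RTT relation for $T(z)$}
\

\begin{Prop}\label{Gauss}
The matrix $T$ of Proposition~\ref{construct} equals $FGE$, where $g_i=D_i$ and, for $i<j$,
\begin{equation}\label{entries}
  e_{ij}=\pa_{j-1}\cdots\pa_{i+1}E_i,\qquad f_{ji}=\bpa_{j-1}\cdots\bpa_{i+1}F_i.
\end{equation}
\end{Prop}

\begin{proof}
By~\eqref{cov} and~\eqref{low Y}, we have $t_{12}=D_1E_1$, $t_{21}=F_1D_1$, and
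\begin{equation*}
  t_{22}=\bpa_1(D_1E_1)+\kappa_1D_1=F_1D_1E_1+D_2.
\end{equation*}
So in the block form~\eqref{block}, the first entries of $\be$, $\bff$ and $T'$ are $E_1$, $F_1$ and $D_2$.
For $k>1$, the derivations $\pa_k,\bpa_k$ kill $g=D_1$. Hence~\eqref{cov} gives $e_{1,k+1}=\pa_ke_{1k}$
and $f_{k+1,1}=\bpa_kf_{k1}$. By the Leibniz rule, $\bff g\be$ satisfies~\eqref{cov} for $k>1$, and so
does $T'$. Now repeat the argument for $T'$.
\end{proof}

\begin{Prop}\label{RTT}
The matrix $T$ of Proposition~\ref{construct} satisfies the RTT relation.
\end{Prop}

\begin{proof}
The series $D_1(z)$ commutes with $D_1(w)$ and with all generators of index greater than $1$.
By Proposition~\ref{Gauss}, it therefore commutes with $T'(w)$. Applying $\pa_{j-1}\cdots\pa_2$
to~\eqref{Y2} for $D_1$ and $E_1$ gives the relation for $\be$ in Lemma~\ref{corner}. The relation for
$\bff$ is its mirror image. Hence $Z_{11}=0$.

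Put $\Delta_k=\sff_k\otimes1+1\otimes\sff_k$ and $\nabla_k=\se_k\otimes1+1\otimes\se_k$.
Both commute with $R$, so covariance gives
\begin{equation*}
  \pa_kZ=Z\Delta_k-\kappa_k\Delta_kZ,\qquad \bpa_kZ=\nabla_kZ-\kappa_kZ\nabla_k.
\end{equation*}
The $(1,k)$ block of the first equation and the $(k,j)$ block of the second read
\begin{align*}
  Z_{1,k+1}&=\pa_kZ_{1k}-Z_{1k}\sff_k+\kappa_k\sff_kZ_{1k},\\
  Z_{k+1,j}&=\bpa_kZ_{kj}-\se_kZ_{kj}+\kappa_kZ_{kj}\se_k+\kappa_k\delta_{j,k+1}Z_{kk}.
\end{align*}
Thus the first row of blocks vanishes, and then so does each following row.
\end{proof}

\subsubsection{Proof of Theorem~\ref{main}}\label{sssec proof}
\

The series~\eqref{entries} are $O(z^{-1})$. So, by Propositions~\ref{Gauss} and~\ref{RTT}, the matrix $T$
defines a homomorphism $Y^\rtt\to Y$ with $g_i\mapsto D_i$, $e_k\mapsto E_k$, $f_k\mapsto F_k$.
It is a left inverse of $\Upsilon_{-\mu}$, which is surjective by Theorem~\ref{epi}. \qed

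\medskip
The entries of $T(z)$ were obtained from $D_1(z)$ by linear combinations of iterated commutators with
elements independent of $z$. This gives:

\begin{Cor}\label{regular}
Let $\Psi\colon Y\to A$ be an algebra homomorphism, and let $\rho(z)\in\BC((z^{-1}))$.
If $\rho(z)\Psi(D_1(z))$ is a polynomial in $z$, then so is every entry of $\rho(z)\Psi(T(z))$.
\end{Cor}

\begin{Rem}
By Proposition~\ref{Gauss}, the Lax matrix $T_D(z)$ of~\cite[\S2.4.1]{fpt} is $\Psi_D(T(z))$.
In the notation of that paper, $\Psi_D(D_1(z))=Z_0(z)P_1(z)$, where $Z_0$ is a scalar rational function
and $P_1$ is a polynomial. So Corollary~\ref{regular} contains the polynomiality of $T_D(z)/Z_0(z)$,
proved there by cancelling residues. We recall a related commutator argument for polynomiality
in~\cite{frt}, and claim no novelty for this use of commutators.
\end{Rem}

\section{Trigonometric Lax matrices}\label{sec trig}

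We now work over $\BC(v)$ and put $\theta=v-v^{-1}$. A superscript $\pm$ marks a Laurent series in
$z^{\mp1}$, and rational functions are expanded accordingly. We drop the superscript when a formula
holds for both signs. In two-variable formulas, the signs attached to $z$ and $w$ are independent.

\subsection{Shifted Drinfeld quantum affine algebras of $\gl_n$}
\

Fix dominant $\mu^\pm=\sum_id_i^\pm\epsilon_i$, and put $\kappa_k^\pm=\delta_{d_k^\pm,d_{k+1}^\pm}$.
The algebra $U=U_{-\mu^+,-\mu^-}(L\gl_n)$ of~\cite[\S3.1]{fpt} is generated by $E_{k,r},F_{k,r}$
$(r\in\BZ)$, the pairwise commuting coefficients of the series
\begin{equation*}
  \varphi_i^\pm(z)=z^{\pm d_i^\pm}\big(K_i^\pm+O(z^{\mp1})\big),
\end{equation*}
and the inverses of the $K_i^\pm$. The series
$H_k^\pm=(\varphi_k^\pm)^{-1}\varphi_{k+1}^\pm=\sum_rH^\pm_{k,r}z^{-r}$ lies in $U[[z^{\mp1}]]$.
Its constant term is $\psi_k^\pm:=\kappa_k^\pm L_k^\pm$, where $L_k^\pm=(K_k^\pm)^{-1}K_{k+1}^\pm$.
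For Laurent polynomials $p(x)$, define $E_k[p]$ and $F_k[p]$ by linearity from $E_k[x^r]=E_{k,r}$ and
$F_k[x^r]=F_{k,r}$. The half-currents are
\begin{equation*}
  E_k^\pm(z)=E_k\Big[\frac z{z-x}\Big],\qquad F_k^\pm(z)=F_k\Big[\frac x{z-x}\Big].
\end{equation*}
With $[a,b]_v=ab-vba$, the remaining relations are
\begin{gather}
  [E_{i,r},F_{j,s}]=\delta_{ij}\theta\big(H^+_{i,r+s}-H^-_{i,r+s}\big),\label{U1}\\
  \varphi_i(z)^{-1}E_j[p]\,\varphi_i(z)=
    E_j\Big[p\cdot\frac{v^{(\epsilon_i,\alpha_j)}z-v^{-(\epsilon_i,\alpha_j)}x}{z-x}\Big],\label{U2}\\
  v^{-1}E_{i,r+1}E_{i,s}-vE_{i,r}E_{i,s+1}+(r\leftrightarrow s)=0,\label{U3}\\
  vE_{i,r+1}E_{i+1,s}-v^{-1}E_{i,r}E_{i+1,s+1}=E_{i+1,s}E_{i,r+1}-E_{i+1,s+1}E_{i,r},\label{U4}\\
  [E_{i,r},E_{j,s}]=0\quad\text{if }|i-j|>1,\label{U5}\\
  [E_{i,r},[E_{i,s},E_{j,t}]_v]_{v^{-1}}+(r\leftrightarrow s)=0\quad\text{if }|i-j|=1,\label{U6}
\end{gather}
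and their mirror images. The \emph{mirror image} now reverses products, exchanges $\mu^+$ with $\mu^-$,
and substitutes $v\leftrightarrow v^{-1}$, $E_{k,r}\leftrightarrow-F_{k,-r}$,
$\varphi_i^\pm(z)\leftrightarrow\varphi_i^\mp(z^{-1})$. The algebra $U$ is graded as before.
By the leading term of~\eqref{U2},
\begin{equation}\label{q weight}
  L_k^\pm a=v^{\pm(\alpha_k,\gamma)}aL_k^\pm\qquad\text{for $a$ of degree $\gamma$}.
\end{equation}

\subsection{Antidominantly shifted RTT quantum affine algebras of $\gl_n$}
\

Let $T^\pm=F^\pm G^\pm E^\pm$. Here $F^\pm,E^\pm$ are lower and upper unitriangular power series in
$z^{\mp1}$ with $F^+(\infty)=E^-(0)=1$, and the diagonal entries $g_i^\pm$ of $G^\pm$ have the same form as
$\varphi_i^\pm$. The algebra $U^\rtt=U^\rtt_{-\mu^+,-\mu^-}(L\gl_n)$ of~\cite[\S3.3]{fpt} is generated by their
coefficients and the inverses of the leading coefficients $K_i^\pm$. Its relations are $Z=0$ for all four
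choices of signs in~\eqref{Z}, where now
\begin{multline*}
  R=R^v(z,w)=(vz-v^{-1}w)\sum_i\sE_{ii}\otimes\sE_{ii}+(z-w)\sum_{i\neq j}\sE_{ii}\otimes\sE_{jj}\\
  +\theta z\sum_{i<j}\sE_{ij}\otimes\sE_{ji}+\theta w\sum_{i>j}\sE_{ij}\otimes\sE_{ji}.
\end{multline*}
The mirror symmetry is $T^\pm(z)\mapsto T^\mp(z^{-1})^t$. It respects the relations because
$R^v(z,w)^t=-zwR^{v^{-1}}(z^{-1},w^{-1})$. We define $E_{k,r},F_{k,r},H_k^\pm,\psi_k^\pm$ in $U^\rtt$ by
identifying $E_k^\pm,F_k^\pm,\varphi_i^\pm$ with $e_k^\pm,f_k^\pm,g_i^\pm$.

\begin{Lem}\label{corner q}
Lemma~\ref{corner} holds for this $R$, with the relations for $\be$ and $\bff$ replaced by the mirror pair
\begin{equation}\label{ef q}
\begin{split}
  (vz-v^{-1}w)\,g(z)\be(w)&=(z-w)\,\be(w)g(z)+\theta w\,g(z)\be(z),\\
  (vz-v^{-1}w)\,\bff(w)g(z)&=(z-w)\,g(z)\bff(w)+\theta z\,\bff(z)g(z).
\end{split}
\end{equation}
\end{Lem}

\begin{proof}
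The $(1,1)$ entry of $Z_{11}$ is $(vz-v^{-1}w)[g(z),g(w)]$. If it vanishes, the rest of the first row and
column give~\eqref{ef q}. For $k,l>1$, the $(k,l)$ entry is
\begin{equation*}
  (z-w)[t_{11}(z),t_{kl}(w)]+\theta z\,t_{k1}(z)t_{1l}(w)-\theta w\,t_{k1}(w)t_{1l}(z).
\end{equation*}
Expand $(vz-v^{-1}w)\bff(w)g(z)g(w)\be(w)$ by each line of~\eqref{ef q} and compare. This shows that
these entries form the matrix $(z-w)[g(z),T'(w)]$.
\end{proof}

Put $X_k=E_{k,0}v^{-\sh_k}+\theta\sff_k$ and $Y_k=F_{k,0}+\theta\psi_k^-\se_k$.
A matrix $T$ is now called \emph{covariant} if it satisfies the mirror pair of equations
\begin{equation}\label{cov q}
  (E_{k,0}+\theta\psi_k^+\sff_k)\,T=TX_k,\qquad (F_{k,0}v^{\sh_k}+\theta\se_k)\,T=TY_k\qquad(1\leq k<n).
\end{equation}

\begin{Lem}
Both generating matrices of $U^\rtt$ are covariant.
\end{Lem}

\begin{proof}
Use~\eqref{half Gauss} with $T^+(w)$ and $\bar R=-R/w$, and let $w\to\infty$. As a matrix in the second
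factor, $\bar R$ becomes upper triangular, with diagonal entries $q_i=v^{-\sE_{ii}}$ and $(k,k+1)$ entry
$-\theta\sff_k$. The $(i,i)$ entry of~\eqref{half Gauss} says that $K_i^+q_i^{-1}$ commutes with $T=T(z)$.
The $(k,k+1)$ entry is
\begin{equation*}
  -\theta\kappa_k^+(K_k^+)^{-1}\sff_kTK_{k+1}^+=E_{k,0}Tq_{k+1}-Tq_kE_{k,0}-\theta T\sff_k.
\end{equation*}
Multiplying on the right by $q_{k+1}^{-1}$ and using $\sff_kq_{k+1}^{-1}=\sff_k$, we get the first equation
in~\eqref{cov q}.
\end{proof}

\begin{Thm}\label{epi q}
The assignment $\varphi_i^\pm\mapsto g_i^\pm$, $E_k^\pm\mapsto e_k^\pm$, $F_k^\pm\mapsto f_k^\pm$ defines a
surjective algebra homomorphism $\Upsilon_{-\mu^+,-\mu^-}\colon U\to U^\rtt$.
\end{Thm}

\begin{proof}
We follow the proof of Theorem~\ref{epi}. Step~1, with Lemma~\ref{corner q}, shows that the $g_i^\pm$
commute and that~\eqref{U2} holds for $i\leq j$. For $i=j$, subtract the first lines of~\eqref{ef q}
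for the two signs attached to $w$.

In Step~2, the matrix $M=EX_kE^{-1}$ equals $X_k+\theta e_k(z)\sh_k$, and
$GMG^{-1}=E_{k,0}+\theta H_k(z)\sff_k$. Writing $c_i=(\epsilon_i,\alpha_k)$, we obtain
\begin{gather}
  E_{k,0}g_i=g_i(v^{-c_i}E_{k,0}+c_i\theta e_k),\qquad
  [E_{k,0},f_l]=\delta_{kl}\theta(H_k-\psi_k^+),\label{low gf q}\\
  v^{-c_i}E_{k,0}e_{ij}-v^{-c_j}e_{ij}E_{k,0}
  =\theta\big(\delta_{jk}e_{i,k+1}-\delta_{i,k+1}e_{kj}-c_ie_ke_{ij}\big)\qquad(i<j).\label{low e q}
\end{gather}
For the two signs together, \eqref{low gf q} is~\eqref{U2} for $p=1$ and~\eqref{U1} for $r=0$.
Now take the sign $+$ in the same instances of~\eqref{low e q} as before. The coefficients of $z^{-1}$
give~(\ref{U3},~\ref{U4}) for $r=s=0$. The constant terms give~\eqref{U5} for $r=s=0$. They also show that
$b=[E_{k+1,0},E_{k,0}]_{v^{-1}}$ satisfies $bE_{k,0}=vE_{k,0}b$ and $E_{k+1,0}b=vbE_{k+1,0}$,
which is~\eqref{U6} for $r=s=t=0$.

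In Step~3, write $g_k^\pm=z^{\pm d_k^\pm}K_k^\pm\exp\ell_k^\pm$. The series $\lambda$ becomes
$\sum_{m>0}\frac{1-v^{\mp2m}}m(x/z)^{\pm m}$, which yields $\tau_{k,m}$ for all $m\neq0$.
The grading supplies $\tau_{k,0}$. The rest of Steps~3 and~4 is unchanged, with modes counted from $0$
and $m,a,b\in\BZ$. Surjectivity follows from the case $j=k$ of~\eqref{low e q} and its mirror image.
\end{proof}

\begin{Thm}[cf.~\cite{fpt,lt}]\label{main q}
For every $n$ and all dominant $\mu^+,\mu^-$, the homomorphism $\Upsilon_{-\mu^+,-\mu^-}$ is an isomorphism.
\end{Thm}

\subsection{Trigonometric Lax matrices over the Drinfeld algebra}
\

We now work in $U$. The counterpart of~\eqref{low Y}, again with $c_i=(\epsilon_i,\alpha_k)$, is
\begin{equation}\label{low U}
\begin{gathered}
  E_{k,0}\varphi_i=\varphi_i(v^{-c_i}E_{k,0}+c_i\theta E_k),\qquad
  vE_kE_{k,0}-v^{-1}E_{k,0}E_k=\theta E_k^2,\\
  [E_k,F_{k,0}]=\theta(H_k-\psi_k^-).
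\end{gathered}
\end{equation}
The first and third formulas are instances of~\eqref{U2} and~\eqref{U1}. For the second, \eqref{U3} says
that the linear map $x^ry^s\mapsto E_{k,r}E_{k,s}$ kills $v^{-1}x-vy$ times any symmetric Laurent polynomial.
Apply this map to
\begin{equation*}
  \frac{vz}{z-x}-\frac{v^{-1}z}{z-y}-\frac{\theta z^2}{(z-x)(z-y)}=\frac{z(v^{-1}x-vy)}{(z-x)(z-y)}.
\end{equation*}

\subsubsection{Construction of $T^\pm(z)$}
\

Call $(x_k)$ a \emph{Serre family} if it satisfies~\eqref{Serre} with $c=v+v^{-1}$. Suppose that
$(a_k)$ and $(b_k)$ are Serre families and that $b_ka_l=v^{\pm(\alpha_k,\alpha_l)}a_lb_k$, with a fixed sign.
Then $(a_k+b_k)$ is a Serre family: once each $b$ is moved to the right, the mixed terms cancel by
$1+v^2=cv$. We call this the \emph{sum rule}. It is the familiar computation behind the Drinfeld--Jimbo
coproduct, see~\cite[Chapter~4]{ja}.

\begin{Prop}\label{construct q}
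There are covariant matrices $T^\pm$ over $U((z^{\mp1}))$ with $t_{11}^\pm=\varphi_1^\pm$ and
$\deg t_{ij}^\pm=\epsilon_i-\epsilon_j$.
\end{Prop}

\begin{proof}
For a series $a$ of degree $\gamma$ and a row $\bu$ of weight $\beta$, define
\begin{gather*}
  \theta\,\pa_ka=E_{k,0}a-v^{(\alpha_k,\gamma-\epsilon_1)}aE_{k,0},\\
  \theta L_k^+\,\xi_k\bu=E_{k,0}\bu-\bu X_k,\qquad
  \theta\,\eta_k\bu=\bu Y_k-v^{(\alpha_k,\beta)}F_{k,0}\bu.
\end{gather*}
By~\eqref{q weight} and the sum rule, $(Y_k)$ is a Serre family. Each of the two terms of $\pa_k$, and of
$\eta_k$, forms a Serre family, because the powers of $v$ contribute the same factor to all monomials of a
given relation. By the sum rule, $(\pa_k)$ and $(\eta_k)$ are Serre families.

By~\eqref{q weight}, $E_{k,0}v^{-\sh_k}$ commutes with $\psi_l^-\se_l$. Together with~\eqref{U1} and
$\theta\sh_k=v^{\sh_k}-v^{-\sh_k}$, this gives
\begin{equation*}
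  [X_k,Y_l]=\delta_{kl}\theta\big(\psi_k^+v^{-\sh_k}-\psi_k^-v^{\sh_k}\big).
\end{equation*}
Let $\bu$ have weight $\beta$, and put $m=(\alpha_l,\beta)$. Then $\xi_k\bu$ has weight $\beta+\alpha_k$,
and~\eqref{q weight} gives $\bu\,\psi_l^\pm v^{\mp\sh_l}=v^{\mp m}\psi_l^\pm\bu$. Therefore
\begin{equation*}
  \theta^2L_k^+[\xi_k,\eta_l]\bu=\bu[X_k,Y_l]-v^m[E_{k,0},F_{l,0}]\bu
  =\delta_{kl}\theta(v^{-m}-v^m)\psi_k^+\bu.
\end{equation*}
For $m\in\{0,\pm1\}$, this says $[\xi_k,\eta_l]\bu=-\delta_{kl}\kappa_k^+m\,\bu$, as in~\eqref{xi eta}.
No other values of $m$ occur in the proof of Proposition~\ref{construct}.

Covariance again means~\eqref{rows}, with $\kappa_k^+$ for $\kappa_k$, and a row killed by all $\xi_k$
is again determined by its first entry. By~\eqref{low U}, we have $\pa_1\varphi_1=\varphi_1E_1$,
$\pa_1^2\varphi_1=0$, and $\pa_l\varphi_1=0$ for $l>1$. The mirror images of the last two identities say
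that the first entries of $\eta_1^2\bt_1$ and $\eta_l\bt_1$ vanish. So the last three paragraphs of the
proof of Proposition~\ref{construct} apply.
\end{proof}

\subsubsection{Proof of Theorem~\ref{main q}}
\

By~\eqref{cov q} and~\eqref{low U}, we have $t_{12}=\varphi_1E_1$, $t_{21}=F_1\varphi_1$, and
\begin{equation*}
  t_{22}=\theta^{-1}[t_{12},F_{1,0}]_v+\varphi_1\psi_1^-=F_1\varphi_1E_1+\varphi_2.
\end{equation*}
For $k>1$, the four matrices multiplying $T$ in~\eqref{cov q} are block diagonal with respect
to~\eqref{block}. Comparing blocks, we see that $T'$ is covariant for $k>1$, and that
\begin{equation*}
  \theta e_{1,k+1}=[E_{k,0},e_{1k}]_{v^{-1}},\qquad \theta f_{k+1,1}=[f_{k1},F_{k,0}]_v.
\end{equation*}
By induction, $T^\pm$ have Gauss decompositions of the required form, with $g_i=\varphi_i$, $e_k=E_k$
and $f_k=F_k$. The entries of $T'$ involve only generators of index greater than $1$, so they commute
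with $\varphi_1^\pm$.

The first line of~\eqref{ef q} holds for the entry $e_{12}=E_1$, by~\eqref{U2} and the identity
\begin{equation*}
  (z-w)\,\frac w{w-x}\cdot\frac{vz-v^{-1}x}{z-x}=(vz-v^{-1}w)\frac w{w-x}-\theta w\frac z{z-x}.
\end{equation*}
It passes to all $e_{1j}$, because it is linear in $\be$ and $E_{k,0}$ commutes with $\varphi_1$ for $k>1$.
The second line is its mirror image. By Lemma~\ref{corner q}, $Z_{11}=0$.

Put $\Delta_k=\sff_k\otimes1+v^{-\sh_k}\otimes\sff_k$ and $\nabla_k=\se_k\otimes1+v^{\sh_k}\otimes\se_k$,
and let $\op$ denote conjugation by $P$. The matrix $R$ commutes with $v^{\sh_k}\otimes v^{\sh_k}$ and
satisfies the intertwining identities $R\Delta_k=\Delta_k^\op R$ and $\nabla_kR=R\nabla_k^\op$ of~\cite{ji},
as one checks on basis vectors. By~\eqref{q weight}, $\psi_k^\pm v^{\mp\sh_k}$ commutes with $T^+$ and $T^-$.
Applying~\eqref{cov q} to each factor of $T_1T_2$ and $T_2T_1$ therefore gives
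\begin{align*}
  (E_{k,0}+\theta\psi_k^+\Delta_k^\op)\,Z&=Z\,(E_{k,0}\,v^{-\sh_k}\otimes v^{-\sh_k}+\theta\Delta_k),\\
  (F_{k,0}\,v^{\sh_k}\otimes v^{\sh_k}+\theta\nabla_k)\,Z&=Z\,(F_{k,0}+\theta\psi_k^-\nabla_k^\op).
\end{align*}
The $(1,k)$ block of the first equation expresses $\theta Z_{1,k+1}$ linearly through $Z_{1k}$.
The $(k,j)$ block of the second expresses $\theta Z_{k+1,j}$ linearly through $Z_{kj}$ and $Z_{kk}$.
Hence $Z=0$.

Thus $T^\pm$ define a left inverse of $\Upsilon_{-\mu^+,-\mu^-}$, which is surjective by
Theorem~\ref{epi q}. \qed

\begin{Rem}
The operators $\pa_k$ and $\eta_k$ do not depend on $z$. So Corollary~\ref{regular} holds for $T^\pm$ as well,
and it gives the polynomiality of the normalized trigonometric Lax matrices of~\cite[\S3.4.1]{fpt}.
\end{Rem}

\end{document}
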